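\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\CC}{{\cal C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Optimal dispersive estimates for the wave equation with large H\"older magnetic potentials in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We show that at high frequencies the wave group of $G=(i\nabla+b)^2+V$ on $\R^n$ obeys the free $L^1\to L^\infty$ estimate, with no loss of derivatives, for compactly supported potentials $b\in C^{\frac{n-3}{2}}$, $V\in C^{\frac{n-5}{2}}$ of any size, $n\ge 5$. For $n=4$ the same holds if $b\in C^s$, $s>1/2$, and $V$ is bounded. This proves a conjecture of Cardoso, Cuevas and Vodev in all dimensions $n\ge4$, under less regularity than they predicted. Counterexamples show that the exponents cannot be lowered.

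\section{Introduction and statement of results}

This paper is concerned with the pointwise decay of the wave group $e^{it\sqrt G}$, where $G$ is the self-adjoint operator on $L^2(\R^n)$, $n\ge4$, given by
$$G=(i\nabla+b(x))^2+V(x).$$
The magnetic potential $b$ and the electric potential $V$ are real-valued, and no smallness is imposed on them. If $s=k+\nu$, with $k\ge0$ an integer and $0<\nu\le1$, we write $\CC^s$ for the space of bounded functions whose derivatives of order $k$ are uniformly H\"older continuous of exponent $\nu$. Thus $\CC^1$ is the Lipschitz class. We put $\CC^s=L^\infty$ for $s\le0$, and a subscript $0$ indicates compact support. Our assumptions are
$$b\in\CC_0^s(\R^n;\R^n),\qquad V\in\CC_0^{s-1}(\R^n;\R),\eqno{(1.1)}$$
$$1\le s\le\frac{n-3}{2}\quad\mbox{if }n\ge5,\qquad \frac12<s<1\quad\mbox{if }n=4.\eqno{(1.2)}$$
Put $s_*=\frac{n-3}{2}$ and $s_0=\min\{s,s_*\}$. All functions of $\sqrt G$ below are understood to vanish on the non-positive spectrum of $G$.

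\begin{Theorem} Assume (1.1) and (1.2), and let $\varphi\in C_0^\infty((0,+\infty))$. Then there is $C>0$ such that, for $0<h\le1$ and $t\ne0$,
$$\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}\le Ch^{s_0+1-n}|t|^{-\frac{n-1}{2}}.\eqno{(1.3)}$$
\end{Theorem}

When $s_0=s_*$ the power of $h$ is $-\frac{n+1}{2}$, as for the free Laplacian. Given $a>0$, let $\chi_a\in C^\infty(\R)$ vanish on $(-\infty,a]$ and equal $1$ on $[a+1,+\infty)$. Summing (1.3) over dyadic values of $h$ gives

\begin{corol} Let $n\ge5$, $b\in\CC_0^{\frac{n-3}{2}}$, $V\in\CC_0^{\frac{n-5}{2}}$, or let $n=4$, $b\in\CC_0^s$ with $s>1/2$, $V\in\CC_0^0$. Then, for all $a,\epsilon>0$,
$$\left\|e^{it\sqrt G}G^{-\frac{n+1}{4}-\epsilon}\chi_a(\sqrt G)\right\|_{L^1\to L^\infty}\le C_{a,\epsilon}|t|^{-\frac{n-1}{2}},\qquad t\ne0.\eqno{(1.4)}$$
\end{corol}

The next result shows that these thresholds, as well as the loss of $s_*-s$ derivatives in (1.3) when $s<s_*$, are optimal.

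\begin{Theorem} Let $n\ge4$, $0<s<s'<s_*$, and let $\varphi\in C_0^\infty((0,+\infty))$ be non-negative and not identically zero. There is $b\in\CC_0^s$ such that, with $V=0$,
$$\sup_{0<h,t\le1}h^{n-1-s'}t^{\frac{n-1}{2}}\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}=+\infty.\eqno{(1.5)}$$
If $s>1$, the same holds with $b=0$ and some $V\in\CC_0^{s-1}$, $V\ge0$. For these operators (1.4) fails whenever $2\epsilon\le s_*-s'$.
\end{Theorem}

Cardoso, Cuevas and Vodev conjectured in \cite{CCV} that (1.4) holds for $n\ge4$ if $b\in C_0^{\frac{n-1}{2}}$ and $V\in C_0^{\frac{n-3}{2}}$. Corollary 1.2 confirms this, and for $n\ge5$ it needs one derivative less on each potential. To our knowledge, in dimensions $n\ge4$ the estimate (1.4) had not been established for any non-trivial compactly supported magnetic field, even a small and smooth one. The best available bound, for $b\in C^1$, lost $n/2$ derivatives \cite{CCV2}. In dimension three, estimates with weights or with a loss were obtained in \cite{DF} and \cite{CCV}. More recently Beceanu and Kwon \cite{BK} proved, also for $n=3$, the $L^1\to L^\infty$ bound for the Schr\"odinger group and related bounds for waves, when $b$ has four derivatives. Homogeneous, scaling critical potentials form a separate subject; see \cite{FZZ}, \cite{DGZ}.

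For $b=0$, estimates without loss were proved by Beals \cite{B} for Schwartz potentials, and by Cardoso and Vodev \cite{CV} for decaying $V\in C^{\frac{n-3}{2}}$, $4\le n\le7$; see also \cite{Y}. For bounded $V$, Vodev \cite{V} obtained them with a loss of $\frac{n-3}{2}$ derivatives. The exponent $\frac{n-3}{2}$ for $V$ was suggested by the counterexample of Goldberg and Visan \cite{GV} for the Schr\"odinger group (cf.\ \cite{EG}). By the theorems above, for the wave group this exponent is instead the threshold for $b$.

\medskip
\noindent{\bf Remark.} We do not decide the endpoint $s=1/2$ when $n=4$. The compactness of the supports, which is part of the conjecture for $n\ge4$, is used in the proof. The three dimensional conjecture of \cite{CCV}, which allows non-compactly supported $V$, is not treated here.
\medskip

The difficulty is that the terms of the Born series of a first order perturbation do not become small at high frequency. We build instead Hadamard's parametrix \cite[Section 17.4]{H} for the potentials mollified at scale $h^{1/2}$, starting from both arguments of the kernel. Up to explicit integrals, the kernel is then bilinear in the two errors. The usual energy inequality controls this bilinear term if $s\ge\frac{n-1}{2}$, which is the conjectured regularity. The main point of the paper is to gain one more power of $h$ (Lemma 3.2). For this we write $\partial_t$ as the difference of two conformal Killing fields, each tangent to one of the two light cones, and we estimate each piece by an energy flux.

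Several tools are classical: the vector field method \cite{K}, the use of fluxes in bilinear estimates \cite{KRT}, and the multiplier $\partial_t+\partial_r$ (cf.\ \cite{DR}). Large times are handled by a variant of Vainberg's method \cite{Va} and the resolvent bound of \cite{EGS}, \cite{CCV}. Integration over confocal ellipsoids appears in \cite{GV} and \cite{BK}, and our counterexample is modelled on that of \cite{GV}.

\section{Construction of a parametrix}

We write $m=\frac{n-1}{2}=s_*+1$ and $B_R=\{|z|\le R\}$; the space variable is now $z$. If $s<1$, let $\phi$ be the product of $\Delta^{-1}{\rm div}\,b$ with a smooth cutoff equal to $1$ near ${\rm supp}\,b$. By the Schauder estimates $b-\nabla\phi\in\CC_0^s$, and its divergence is smooth. Replacing $b$ by $b-\nabla\phi$ amounts to conjugating $G$ by a function of modulus one. After this change and a dilation we may assume that
$$G=-\Delta+L,\qquad L=2ib\cdot\nabla+W,\qquad W=i\,{\rm div}\,b+|b|^2+V\in\CC_0^{s-1},\eqno{(2.1)}$$
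with $b$ and $W$ supported in $B_{1/2}$. The domain of $G$ is $H^2$. All mollifications use a fixed real kernel in $C_0^\infty(B_1)$ whose moments of orders $1,\dots,n$ vanish. In Sections 2 and 3, $h>0$ is small.

Let $\Box=\partial_t^2-\Delta$ and $P=\Box+L$, and let ${\cal E}_0$, ${\cal E}$ be their forward solution operators. We put $\widehat u(\lambda)=\int e^{it\lambda}u(t)dt$. An {\it atom} at $y$ is a function $f$ supported in $|z-y|\le h$ with $|f|\le h^{-n}$. Fix atoms $f$ at $y$ and $g$ at $x$, and $T\in\R$. Implicit constants do not depend on $h,T,x,y,f,g$.

Fix a real function $\kappa_0\in C_0^\infty((2,3))$ and put $\kappa=\kappa_0^{(M)}$, where $M$ is large enough in terms of $n$. Set
$$S_y=h^{-1}\kappa(t/h)f(z),\quad u_y={\cal E}S_y,\quad u_y^0={\cal E}_0S_y,$$
$$r_y=|z-y|,\qquad\tau_y=t-r_y,\qquad\sigma_y=\tau_y/h.$$
The waves $u_y$ and $u_y^0$ are supported in $\sigma_y\ge1$. Every object with index $y$ has a counterpart with index $x$, obtained by replacing $(y,f,t)$ by $(x,g,T-t)$. Thus $u_x$ is a backward solution and $\tau_x=T-t-r_x$. We also put
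$$\Phi=r_x+r_y,\qquad d=|x-y|,\qquad\ell=\min\{\la x\ra,\la y\ra\}.$$
With $\la\cdot,\cdot\ra$ the scalar product in $L^2(\R^{1+n})$, define
$$I(T)=\la u_y-u_y^0,S_x\ra=-\la Lu_y,u_x^0\ra.\eqno{(2.2)}$$
This vanishes for $T\le0$. This section and the next one are devoted to the following

\begin{prop} If $0<T\le|x|+|y|+50$, then
$$|I(T)|\les h^{s_0+2-n}(T+h)^{-m}.\eqno{(2.3)}$$
\end{prop}

Let $F_k(\lambda,z)$ be the convolution kernel of $k!(-\Delta-\lambda^2)^{-k-1}$, ${\rm Im}\,\lambda>0$, continued to real $\lambda\ne0$. It is radial, and for $k\ge1$
$$(-\Delta-\lambda^2)F_k=kF_{k-1},\qquad-2\nabla F_k=zF_{k-1}.\eqno{(2.4)}$$
It is a constant multiple of $(|z|/\lambda)^{k+1-n/2}H^{(1)}_{n/2-1-k}(\lambda|z|)$. Hence the symbol estimates for the Hankel functions give, for $0\le k\le n$, $|\gamma|\le1$ and real $\lambda\neq0$,
$$(h\partial_z)^\gamma F_k(\lambda/h,z)=h^{2k+2-n}e^{i\lambda|z|/h}\beta_{k,\gamma}(\lambda,z/h),\eqno{(2.5)}$$
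$$\left|\partial_\lambda^j\partial_z^\alpha\beta_{k,\gamma}(\lambda,z)\right|\les\left(|\lambda|+|\lambda|^{-1}\right)^{C_{j,\alpha}}|z|^{-|\alpha|}\left(|z|^{-2m}+|z|^{k-m}\right).\eqno{(2.6)}$$
The powers of $\lambda$ will always be absorbed by $\widehat\kappa$, which is a Schwartz function vanishing to order $M$ at $0$. Define $E_k(t,z)$ by $\widehat{E_k}=\widehat\kappa(h\lambda)F_k$. It is real and supported in $t\ge|z|+2h$. By an {\it elementary wave with amplitude} $A$ we mean a function of the form
$$[A]_y(t,z)=(\la y\ra h)^{-k}\int A(z,y')\left((h\partial_z)^\gamma E_k\right)(t,z-y')f(y')dy',\eqno{(2.7)}$$
with $k,\gamma$ as above. Integrating by parts in $\lambda$, and using the local integrability of $|z|^{-2m}$, we find that for $z$ in any fixed ball
$$|[A]_y|\les{\cal M}_y\sup|A|,\qquad{\cal M}_y:=h^{-m}(r_y+h)^{-m}\sigma_y^{-p}\,{\bf 1}_{\sigma_y\ge1}.\eqno{(2.8)}$$
Here $p$ is as large as we like if $M$ is large. We call $A$ {\it admissible} if, on every fixed ball and uniformly in $y'$, it is the sum of a function which is $O(1)$ in $\CC^s$ and one which is $O(h^s)$ in $L^\infty$. Products of admissible amplitudes are admissible. The functions $b$ and $hW$ are admissible, the latter by mollification at scale $h$. So $hLu_x^0$ is a sum of elementary waves with admissible amplitudes.

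Put $\mu=h^{-1/2}$. Let $\widetilde b$, $\widetilde W$ be the mollifications of $b$, $W$ at scale $\mu^{-1}$, and let $\widetilde G=-\Delta+2i\widetilde b\cdot\nabla+\widetilde W$. For all real $j\ge0$,
$$|b-\widetilde b|\les\mu^{-s},\quad|W-\widetilde W|\les\mu^{1-s},\quad\|\widetilde b\|_{\CC^j}\les\mu^{(j-s)_+},\quad\|\widetilde W\|_{\CC^j}\les\mu^{(j+1-s)_+}.\eqno{(2.9)}$$
For $|y'-y|\le h$ write $z_\rho=y'+\rho(z-y')$ and define
$$a_0=\exp\left(i\int_0^1(z-y')\cdot\widetilde b(z_\rho)d\rho\right),\qquad a_k=-a_0\int_0^1\rho^{k-1}\left(a_0^{-1}\widetilde Ga_{k-1}\right)(z_\rho)d\rho.$$
These solve $ka_k+(z-y')\cdot(\nabla-i\widetilde b)a_k=-\widetilde Ga_{k-1}$, with $a_{-1}=0$. Therefore, by (2.4),
$$(\widetilde G-\lambda^2)\sum_{k=0}^na_kF_k(\lambda,z-y')=\delta_{y'}+(\widetilde Ga_n)F_n(\lambda,z-y').$$
The functions $a_0-1$ and $a_k$, $k\ge1$, are supported in the shadow $\{z:[y',z]\cap B_{3/4}\ne\emptyset\}$. If $z$ lies in a fixed ball and $z_\rho$ lies in the shadow, then $z_\rho$ lies in a fixed ball and $1-\rho\les\la y\ra^{-1}$. We now use (2.9), the tame product estimate, and the inequality $(j-s)_++(j'-s)_+\le(j+j'-s)_+$. Induction on $k$ shows that, on fixed balls, $\alpha_k:=(\la y\ra h)^ka_k$ satisfies
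$$\|\alpha_k\|_{\CC^j}\les h^k\mu^{(j+2k-s)_+}\le\mu^{(j-s)_+}.\eqno{(2.10)}$$
Set $U_y=\sum_{k=0}^n[\alpha_k]_y$, with $\gamma=0$ in each term. Then $PU_y=S_y+\widetilde e_y$, where $h\widetilde e_y$ is a finite sum of elementary waves. Their amplitudes are of two kinds:
$$A'=h\widetilde G\alpha_n\ \mbox{ or }\ 2i(b_j-\widetilde b_j)\alpha_k,\qquad A''=2ih(b-\widetilde b)\cdot\nabla\alpha_k+h(W-\widetilde W)\alpha_k.$$
By (2.9) and (2.10), the amplitudes $\alpha_k$, $h\nabla\alpha_k$, $A'$, $A''$ are all admissible, and on fixed balls
$$|A'|\les h^{\frac s2},\qquad|A''|\les h^{\frac{s+1}{2}},\qquad|\nabla A'|\les h^{\frac{s-1}{2}}\ \mbox{ if }s\ge1.\eqno{(2.11)}$$

In the shadow we have $|z-y'|\ge|z|+|y'|-3/2$, so $\widetilde e_y$ is supported in $t\ge|y|+|z|-2$. Take $\chi\in C_0^\infty(B_{55})$ equal to $1$ on $B_{54}$, and put $e_y=\chi\widetilde e_y$, $w_y={\cal E}e_y$. Then
$$u_y=U_y-w_y\qquad\mbox{for }t\le|y|+52.\eqno{(2.12)}$$
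Suppose that $T\le|x|+|y|+50$. Then (2.12) holds on the support of $Lu_x^0$, and its counterpart $u_x=U_x-w_x$ holds on the support of $e_y$. Since $P(u_x^0-u_x)=Lu_x^0$, we obtain from (2.2)
$$I(T)=-\la U_y,Lu_x^0\ra+\la e_y,u_x^0-U_x\ra+\la w_y,e_x\ra.\eqno{(2.13)}$$

The first two terms are explicit. To estimate them we need some geometry. Put $\Gamma=|\nabla\Phi|\le2$ and $\eta=\Phi-d$. For a fixed $R$ and $c>d$, write
$$\int_cF=\int_{B_R\cap\{\Phi=c\}}F\,\frac{dS}{\Gamma},\qquad\mbox{so that}\qquad\int_{B_R}Fdz=\int_d^\infty\left(\int_cF\right)dc.$$

\begin{lemma} For all $c>d$ and $0\le q\le s_*$,
$$\int_cr_y^{-2m}\les\ell\la y\ra^{-2m},\eqno{(2.14)}$$
$$\int_c(r_xr_y)^{-m}\left(\Gamma^{-q}+\eta^{-q}\right)\les c^{-m}.\eqno{(2.15)}$$
\end{lemma}

{\it Proof.} Take the last coordinate axis in the direction of $x-y$ (arbitrarily if $x=y$) and write
$$z=\frac{x+y}{2}+\frac12\left(\sqrt{\Phi^2-d^2}\,\xi',\Phi\xi_n\right),\qquad\xi\in{\bf S}^{n-1}.\eqno{(2.16)}$$
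Then $2r_y=\Phi+d\xi_n$ and $2r_x=\Phi-d\xi_n$. Moreover,
$$\Gamma^2=|\partial_\Phi z|^{-2}=\frac{\Phi^2-d^2}{r_xr_y},\qquad dz=2^{2-n}r_xr_y(\Phi^2-d^2)^{s_*}d\Phi d\xi.\eqno{(2.17)}$$
Let $r=\min\{r_x,r_y\}$. We have $r\ge\eta/2$, $r_xr_y\sim r\Phi$ and $\Gamma^2\sim\eta/r$. The distance from $z$ to the axis is at most $(2\eta r)^{1/2}$.

Consider the part of $B_R\cap\{\Phi=c\}$ where $r\sim\rho$, with $\rho$ dyadic, and put $\omega=(\eta\rho)^{1/2}$. This part is covered by two cylinders of length $O(\min\{1,\rho\})$ and radius $O(\min\{1,\omega\})$. The area of a convex hypersurface inside a convex body is at most the area of the boundary of that body. Since $\Gamma\sim\omega/\rho$, it follows that
$$\int_c{\bf 1}_{r\sim\rho}\les\rho\,\omega^{-1}\min\{1,\rho\}\min\{1,\omega\}^{n-2}.$$
Only values $\rho\gtrsim\eta$ occur, and they satisfy either $\rho\les1$ or $\rho\sim\ell$.

If $|y|\ge2R$, then $r_y\sim\la y\ra$, and the sum over $\rho$ of the last bound is $O(\ell)$. If $|y|\le2R$, each $\rho$ contributes $O((\eta/\rho)^{s_*})$ to (2.14), and these terms are summable because $s_*>0$. This proves (2.14).

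Since $\Gamma\le2$, it suffices to prove (2.15) for $q=s_*$. In that case $\Gamma^{-q}+\eta^{-q}\sim\rho^{s_*}(\omega^{-s_*}+\omega^{-2s_*})$. As $2s_*+1=n-2$, each $\rho$ contributes $O(c^{-m}\min\{1,\rho\})$, which is again summable.
\eproof

\begin{lemma} If $A_1$, $A_2$ are admissible and one of them is supported in a fixed ball, then for $T>0$
$$\left|\la[A_1]_y,[A_2]_x\ra\right|\les h^{s_0+3-n}(T+h)^{-m}.\eqno{(2.18)}$$
\end{lemma}

{\it Proof.} By Plancherel's identity and (2.5), the scalar product is the integral against $f(y')\overline{g(x')}dx'dy'$ of
$$h^{2-n}\int\!\!\int e^{i\lambda(\Phi'-T)/h}\widehat\kappa(\lambda)^2A(z)B(\lambda,z)dzd\lambda.\eqno{(2.19)}$$
Here primes refer to the pair $(x',y')$, and $A=A_1\overline{A_2}$. The function $B$ is a product of two symbols, of $z-x'$ and of $z-y'$. Up to powers of $\lambda$, each is of size $r^{-m}+h^mr^{-2m}$, where $r$ is the corresponding distance. We insert a smooth dyadic partition of unity in $\eta'=\Phi'-d'$, whose first piece is supported in $\eta'\le2h$.

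In the first piece we integrate by parts in $\lambda$ and then integrate over $x',y'$. This gives the bound
$$h^{2-n}\la(T-d)/h\ra^{-p}\int_{B_R\cap\{\Phi\le d+6h\}}(r_x+h)^{-m}(r_y+h)^{-m}dz.$$
The integral is $O(h^m(d+h)^{-m})$. This follows from (2.15) if $d\ge h$, and is obvious if $d\le h$. Since $m\ge s_0+1$, this piece satisfies (2.18).

For the other pieces we fix $x',y'$, drop the primes, and use the coordinates (2.16). Now $\eta\ge h$ and $r_x,r_y\ge\eta/2$. For $j\ge1$ we have
$$|\partial_\Phi^jz|\les\eta^{1-j}\Gamma^{-1},\qquad\Gamma^{-1}\les\min\{r_x,r_y\}/\eta.$$
Hence each derivative $\partial_\Phi$ falling on $B$, on the Jacobian or on the partition of unity costs a factor $\eta^{-1}$.

Fix $\xi$ and a dyadic range of $\eta$. On it $\Gamma$ varies only by a bounded factor; let $\delta\gtrsim h$ be one of the values of $h/\Gamma$. Mollifying the $\CC^s$ part of $A$ at scale $\delta$, we obtain a function $A_\delta$, supported in a fixed ball, with
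$$|A-A_\delta|\les\delta^{s_0},\qquad|\partial^\alpha A_\delta|\les\delta^{-(|\alpha|-s_0)_+}.$$
(If $\delta>1$ we take $A_\delta=0$.) In the term containing $A_\delta$ we integrate by parts $n$ times in $\Phi$. This gains the factor
$$\sum_{j=0}^nh^n\delta^{-(j-s_0)_+}\Gamma^{-j}\eta^{j-n}\les\sum_{j=0}^n\delta^{\min\{j,s_0\}}(h/\eta)^{n-j}\les h^{s_0}\left(\Gamma^{-s_0}+\eta^{-s_0}\right).$$
The term containing $A-A_\delta$ already carries such a factor. Finally we integrate by parts in $\lambda$ and sum over the dyadic pieces. By (2.15), the result is
$$\les h^{s_0+2-n}\int_h^\infty\la(c-T)/h\ra^{-p}c^{-m}dc\les h^{s_0+3-n}(T+h)^{-m}.$$
\eproof

By Lemma 2.3, the first two terms in (2.13) satisfy (2.3).

\section{Energy estimates}

It remains to bound $\la w_y,e_x\ra$. We write $\partial=(\partial_t,\nabla)$ and
$${\cal D}_y=\nabla+(\nabla r_y)\partial_t,\qquad{\cal D}_x=\nabla-(\nabla r_x)\partial_t.$$
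These derivatives are tangent to the level sets of $\tau_y$ and $\tau_x$, respectively. Replacing $\kappa$ by its primitive only lowers $M$ by one. Thus $w_y=h\partial_tw_{y,1}$, where $w_{y,1}$ is a function of the same type as $w_y$. In particular, {\it every bound proved for $\partial_tw_y$ is also a bound for $h^{-1}w_y$}.

We work in a region $\Omega$, with a number $N_y$, in one of two cases:
\begin{itemize}
\item[(i)] $\Omega=\{t\le|y|+52\}$ and $N_y=h^{\frac{s-1}{2}-m}\la y\ra^{-m}$;
\item[(ii)] $\Omega=\{t\le|y|+52,\ \tau_x\ge0\}$ and $N_y=h^{\frac{s-1}{2}-m}\la y\ra^{-m}\vartheta^{1/2}$, where $\tau_0=T-d>0$ and $\vartheta=\min\{1,\ell\tau_0\}$.
\end{itemize}
By (2.8) and (2.11), $|e_y|\les h^{\frac s2-1}{\cal M}_y$. In case (ii) we have $d\le\Phi\le T$ on $\Omega\cap{\rm supp}\,{\cal M}_y$, so (2.14) applies. Thus in both cases
$$h^{\frac s2-1}\left\|\sigma_y^2{\cal M}_y\right\|_{L^2(\Omega\cap\{|z|\le55\})}\les N_y.\eqno{(3.1)}$$

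\begin{lemma} In both cases
$$\left\|\sigma_y^{1/2}\partial w_y\right\|_{L^2(\Omega)}+h^{-1/2}\left\|{\cal D}_yw_y\right\|_{L^2(\Omega)}\les N_y.\eqno{(3.2)}$$
In case (ii) we also have
$$\sup_{c\ge0}\int_{\Omega\cap\{\tau_x=c\}}\sigma_y|{\cal D}_xw_y|^2dz\les N_y^2.\eqno{(3.3)}$$
\end{lemma}

{\it Proof.} We drop the index $y$, and $\|\cdot\|$ denotes the norm in $L^2(\Omega)$. On $\Omega\cap{\rm supp}\,w$ we have $|t-|y||\les1$, $|z|\les1$ and $h\le\tau\les1$. The function $w$ is smooth in $t$ with values in $H^2$, so the computations below are justified by density. The usual energy inequality in $\Omega$, applied to $w_1$, gives $\|w\|\les hN$.

Since $|\nabla r|=1$, we have
$$\partial_t\left(\tau|\partial w|^2\right)-2\,{\rm div}\left(\tau\,{\rm Re}\,\overline{w_t}\nabla w\right)=|{\cal D}w|^2+2\tau\,{\rm Re}\left(\overline{w_t}\,\Box w\right).$$
The flux density through a cone $\tau_x=c$ is $\tau|{\cal D}_xw|^2$. As $\Box w=e-Lw$, Gronwall's lemma yields
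$$\|\tau^{1/2}\partial w\|^2+\sup_{c\ge0}\int_{\Omega\cap\{\tau_x=c\}}\tau|{\cal D}_xw|^2dz\les\|{\cal D}w\|^2+hN^2,\eqno{(3.4)}$$
where the second term on the left is present only in case (ii).

To bound ${\cal D}w$, put $D=\nabla-i\widetilde b$. Since $s>1/2$, we have $|b-\widetilde b|\les h^{1/4}$ and $|\nabla\widetilde b|\les h^{-1/4}$. Hence
$$\partial_t^2w-D^2w=F,\qquad|F|\les|e|+h^{1/4}|\nabla w|+h^{-1/4}|w|.$$
In polar coordinates $(r,\omega)$ about $y$, the function $\phi=r^mw$ solves
$$\partial_t^2\phi-D_r^2\phi-r^{-2}D_\omega^2\phi+c_nr^{-2}\phi=r^mF,\qquad c_n=m(m-1)>0.$$
Let $Y=\partial_t+D_r$ and $q=r^{-2}(|D_\omega\phi|^2+c_n|\phi|^2)$. We multiply the equation by $2\overline{Y\phi}$ and take real parts. Since $[D_\omega,D_r]=O(r|\nabla\widetilde b|)$, we get
$$(\partial_t-\partial_r)|Y\phi|^2+(\partial_t+\partial_r)q-\frac{2}{r^2}\,{\rm div}_\omega{\rm Re}\left(\overline{Y\phi}D_\omega\phi\right)+\frac{2q}{r}$$
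$$=2\,{\rm Re}\left(r^mF\,\overline{Y\phi}\right)+O\left(h^{-1/4}|\phi|q^{1/2}\right).\eqno{(3.5)}$$
The time component of the current in (3.5) is $|Y\phi|^2+q$. The length of its space component is at most
$$\left((q-|Y\phi|^2)^2+4q|Y\phi|^2\right)^{1/2}=|Y\phi|^2+q.$$
So its flux through any graph $t=t(z)$ with $|\nabla t(z)|\le1$ is non-negative. Through a cone $\tau=c$ the flux density is $2|Y\phi|^2$. There is no flux at $r=0$, because $m>1$.

Let
$$Q^2=\sup_{t'}\int_{\Omega\cap\{t=t'\}}\left(|Y\phi|^2+q\right)drd\omega+\sup_c\int_{\Omega\cap\{\tau=c\}}|Y\phi|^2drd\omega.$$
Integrating (3.5) over $\Omega\cap\{t\le t',\tau\le c\}$ with respect to $dtdrd\omega$, we find
$$Q^2\les Q\left(\int_h^C\|F\|_{L^2(\Omega\cap\{\tau=c\},dz)}dc+h^{-1/4}\|w\|\right).$$
By the Cauchy--Schwarz inequality in $c$, the contribution of $e$ to the integral is $O(h^{1/2}\|\sigma e\|)$, and that of $h^{1/4}\nabla w$ is $O(h^{1/4}|\log h|^{1/2}\|\tau^{1/2}\nabla w\|)$. Since $c_n>0$, we also have $r^m|{\cal D}w|\les|Y\phi|+q^{1/2}+|\phi|$. Therefore
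$$\|{\cal D}w\|\les h^{1/2}N+h^{1/4}|\log h|^{1/2}\|\tau^{1/2}\partial w\|.\eqno{(3.6)}$$
For small $h$, (3.4) and (3.6) imply (3.2) and (3.3).
\eproof

Proposition 2.1 now follows from (2.13), Lemma 2.3 and the next lemma.

\begin{lemma} If $0<T\le|x|+|y|+50$, then
$$|\la w_y,e_x\ra|\les h^{s_0+2-n}\max\{\la x\ra,\la y\ra\}^{-m}.$$
\end{lemma}

{\it Proof.} Take $N_y$ and $N_x$ as in case (ii), and set
$$u=w_{y,1}/N_y,\qquad v=w_x/N_x,\qquad e=Pu,\qquad e^*=Pv.$$
Then
$$\la w_y,e_x\ra=hN_xN_y\la\partial_tu,e^*\ra=h^{s+1-n}\vartheta\la x\ra^{-m}\la y\ra^{-m}\la\partial_tu,e^*\ra.$$
Recall that $m\ge2$ if $n\ge5$, while $m=3/2$ and $s>s_0$ if $n=4$. So it suffices to show that
$$|\la\partial_tu,e^*\ra|\les\begin{cases}h\ell^2\vartheta^{-1},&n\ge5,\\ h\ell^{3/2}\vartheta^{-1}|\log h|^{1/2},&n=4.\end{cases}\eqno{(3.7)}$$

All the integrands below are supported in $K={\rm supp}\,u\cap{\rm supp}\,v$. This set is contained in the region $\Omega$ of case (ii) and in its counterpart for $x$. From now on $\|\cdot\|$ is the norm in $L^2(K)$. On $K$ we have
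$$|z|\les1,\qquad h\le\tau_x,\tau_y\les1,\qquad\tau_x+\tau_y=T-\Phi\le\tau_0.$$
We may assume $\tau_0\ge2h$, since otherwise $K$ is empty. Also $\tau_0\le2\min\{|x|,|y|\}+50\les\ell$. Put
$$\Theta=(\ell/\tau_0)^{1/2},\qquad\varepsilon=h^{1/2}\Theta.$$
Then $1\les\Theta\le\ell\vartheta^{-1/2}$ and $h/\tau_0\le(h/\tau_0)^{1/2}\le\varepsilon$.

\medskip
Step 1. {\it The vector fields.} With $k=x-y$, define
$$Z_y=\frac{Tt-k\cdot(z-y)}{T^2-d^2}\,\partial_t+X\cdot\nabla,\qquad X=\frac{T(z-y)-tk}{T^2-d^2},\qquad Z_x=Z_y-\partial_t.$$
The symmetry $(t,x,y)\mapsto(T-t,y,x)$ exchanges $Z_y$ and $Z_x$. The field $Z_y$ is a combination of the dilation and a Lorentz boost centred at $(0,y)$. With $c_0=T/(T^2-d^2)\le\tau_0^{-1}$ we have
$$[\Box,Z_y]=2c_0\Box,\qquad{\rm div}\,Z_y=(n+1)c_0.$$
The derivatives of the coefficients of $Z_y$ are $O(\tau_0^{-1})$. Writing $\omega=\nabla r_y$, a direct computation gives
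$$Z_y=X\cdot{\cal D}_y+\frac{T+k\cdot\omega}{T^2-d^2}\,\tau_y\partial_t.\eqno{(3.8)}$$

We have $(T^2-d^2)X=r_y(T\omega-k)-\tau_yk$ and $|T\omega-k|^2\le2T(T-k\cdot\omega)$. The inequality $\Phi\le T$ implies $2r_y(T-k\cdot\omega)\le T^2-d^2$. Hence $|X|\le(r_y/\tau_0)^{1/2}+1$ on $K$, and by symmetry the same holds with $r_x$. Since $\min\{r_x,r_y\}\les\ell$ on $K$, we get $|X|\les\Theta$. Thus, on $K$, for any function $w$,
$$|Z_yw|\les\Theta|{\cal D}_yw|+\frac{\tau_y}{\tau_0}|\partial_tw|,\qquad|Z_xw|\les\Theta|{\cal D}_xw|+\frac{\tau_x}{\tau_0}|\partial_tw|.\eqno{(3.9)}$$

Put $\Lambda_1=1$ and $\Lambda_{1/2}=|\log h|^{1/2}$. We claim that
$$\|\sigma_y^{1/2}\partial u\|\les1,\qquad\|Z_yu\|\les\varepsilon,\eqno{(3.10)}$$
$$\|\sigma_x^{-j}\sigma_y^{1/2}Z_xu\|+\|\sigma_x^{-j}\partial u\|\les\varepsilon\Lambda_j,\qquad j=\tfrac12,1.\eqno{(3.11)}$$
Indeed, (3.10) follows from (3.2), (3.9) and $\tau_y/\tau_0\le\varepsilon\sigma_y^{1/2}$. For the first term in (3.11), we use (3.9) and integrate (3.3) against $(h/c)^{2j}dc$ over $h\le c\les1$; we also use $\tau_x/\tau_0\le\varepsilon\sigma_x^{1/2}$. The second term is then controlled by means of
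$$|\partial u|\les|{\cal D}_yu|+|Z_yu|+|Z_xu|.$$
These bounds remain true with $\partial u$ replaced by $h^{-1}u$. They also hold for $v$, with $x$ and $y$ exchanged.

\medskip
Step 2. {\it The basic identity.} Integration by parts gives
$$\la Z_yu,\Box v\ra+\la\Box u,Z_yv\ra=(1-n)c_0\la\Box u,v\ra.$$
Since $\partial_t=Z_y-Z_x$, it follows that
$$\la\partial_tu,e^*\ra=-\la Z_xu,e^*\ra-\la e,Z_yv\ra+(1-n)c_0\la\Box u,v\ra+{\cal B},\eqno{(3.12)}$$
where ${\cal B}=\la Z_yu,Lv\ra+\la Lu,Z_yv\ra$.

The third term in (3.12) is $O(h/\tau_0)$, because $\|\Box u\|\les1$ and $\|v\|\les h$. The contribution of $W$ to ${\cal B}$ is $O(h\Theta)$. Both quantities are $O(h\ell\vartheta^{-1})$, which is acceptable for (3.7). The first two terms in (3.12) are exchanged by the symmetry, so we treat only the first one.

Finally, let $b'$ be a real Lipschitz vector field with $|b'|\les1$, and put $B=b'\cdot\nabla$. Another integration by parts gives
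$$\la Z_yu,2iBv\ra+\la2iBu,Z_yv\ra=2i\left\la[B,Z_y]u+({\rm div}\,b')Z_yu-(n+1)c_0Bu,v\right\ra$$
$$=O\left(\Theta\|\nabla b'\|_{L^\infty}\int_K|\partial u||v|\right)+O(h/\tau_0).\eqno{(3.13)}$$

\medskip
Step 3. {\it The case $n\ge5$.} Here $b$ is Lipschitz, and (3.13) with $b'=b$ shows that ${\cal B}=O(h\ell\vartheta^{-1})$.

Write $e^*=e'+e''$. The part $e'$ is the sum of the terms with amplitudes of the kind $A'$, multiplied by a smooth function of $r_x/h$ which vanishes for $r_x\le3h$ and equals $1$ for $r_x\ge4h$.

By (2.11) and (3.1), the terms with amplitudes $A''$ contribute $O(h^{1/2})$ to $\|\sigma_xe''\|$. The remaining part of $e''$ is supported in $r_x\le4h$. It is present only if $|x|\les1$, and then $\vartheta\sim\tau_0$. Since $\int_{r_x\le4h}(r_x+h)^{-2m}dz\les h$, this part contributes $O((h/\tau_0)^{1/2})$. Hence $\|\sigma_xe''\|\les\varepsilon$, and (3.11) gives
$$|\la Z_xu,e''\ra|\les\varepsilon^2.$$

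To compute $Z_xe'$ we use (2.5)--(2.7) and the counterpart of (3.8). There are three types of terms.
\begin{itemize}
\item When $X\cdot{\cal D}_x$ falls on the amplitude, it costs a factor $\Theta h^{-1/2}$, by (2.11).
\item When it falls on the cutoff in $r_x/h$, on the symbol, or on the phase $(T-t-r_{x'})/h$, it costs $|X|/r_x$. For the phase we use $|\nabla r_x-\nabla r_{x'}|\les h/r_x$. By the definition of $X$ and the symmetry, $|X|\le(2r_x+\tau_x)/\tau_0$, so this cost is $O(\sigma_x/\tau_0)$.
\item The last term in (3.8) also costs $O(\sigma_x/\tau_0)$.
\end{itemize}
Therefore, by (3.1),
$$\|\sigma_xZ_xe'\|+c_0\|\sigma_xe'\|\les\Theta h^{-1/2}+\tau_0^{-1}\les\varepsilon/h.$$
By (3.11), $\|\sigma_x^{-1}u\|\les h\varepsilon$. Integrating by parts, we get $|\la Z_xu,e'\ra|\les\varepsilon^2$. Since $\varepsilon^2\le h\ell^2\vartheta^{-1}$, this proves (3.7) for $n\ge5$.

\medskip
Step 4. {\it The case $n=4$.} Let $b'$ be the mollification of $b$ at scale $h\Theta$. Then $|b-b'|\les(h\Theta)^{1/2}$ and $|\nabla b'|\les(h\Theta)^{-1/2}$. We apply (3.13) to $b'$, and estimate the contribution of $b-b'$ directly, using $Z_yv=Z_xv+\partial_tv$. Up to acceptable terms, $|{\cal B}|$ is bounded by a multiple of
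$$(h\Theta)^{1/2}\left(\|Z_yu\|\|\partial v\|+\|\partial u\|\|Z_xv\|+\|\sigma_x^{-1/2}\partial u\|\left\|\sigma_x^{1/2}(|\partial v|+h^{-1}|v|)\right\|\right).$$
By (3.10) and (3.11) this is $O(h\Theta^{3/2}|\log h|^{1/2})$. That is acceptable, since $\Theta^{3/2}\le\ell^{3/2}\vartheta^{-1}$.

Next, for fixed $z$ we have $\sigma_x+\sigma_y=(T-\Phi)/h$. Hence the integral of $\sigma_x^{2-2p}\sigma_y^{-1}dt$ over $\sigma_x,\sigma_y\ge1$ is $O(h^2/(T-\Phi))$. On $K$ we have $2h\le T-\Phi\les1$. So (2.8) and (2.14) give
$$\|\sigma_x\sigma_y^{-1/2}e^*\|^2\les N_x^{-2}h^{s-2m}\ell\la x\ra^{-2m}|\log h|=h\ell\vartheta^{-1}|\log h|.$$
Together with (3.11), this yields
$$|\la Z_xu,e^*\ra|\les\varepsilon\left(h\ell\vartheta^{-1}|\log h|\right)^{1/2}\le h\ell^{3/2}\vartheta^{-1}|\log h|^{1/2},$$
and (3.7) follows.
\eproof

\section{Dispersive estimates}

Let $R(\lambda)=(G-\lambda^2)^{-1}$ and $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ for ${\rm Im}\,\lambda>0$. As maps $L^2_{comp}\to H^2_{loc}$, they continue analytically to real $\lambda\ne0$. Real poles are excluded by Rellich's theorem and unique continuation \cite[Chapter 4]{DZ}.

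We use the following result \cite[Proposition 4.3]{EGS}, \cite[Corollary 1.3]{CCV}. For continuous $b$ and bounded $V$ with compact support, and for $\chi\in C_0^\infty$, the operators $\lambda\chi R(\lambda)\chi$ and $\chi\nabla R(\lambda)\chi$ are bounded on $L^2$, uniformly for large real $|\lambda|$.

Take $\chi=1$ on $B_1$ and put $A(\lambda)=LR_0(\lambda)\chi$. Then $(1+A)^{-1}=1-LR\chi$ is uniformly bounded, and $\chi R\chi=\chi R_0\chi(1+A)^{-1}$. All $\lambda$-derivatives of $A$ are $O(1)$, and those of $\chi R_0\chi$ are $O(|\lambda|^{-1})$. Differentiating, we obtain, for every $\lambda_0>0$ and $k\ge0$,
$$\left\|\partial_\lambda^k\chi R(\lambda)\chi\right\|_{L^2\to L^2}\le C_k|\lambda|^{-1},\qquad\lambda\in\R,\ |\lambda|\ge\lambda_0.\eqno{(4.1)}$$

{\it Proof of Theorem 1.1.} By the diamagnetic inequality \cite{S}, the kernel of $e^{-h^2G}$ is bounded by $Ch^{-n}e^{-|z-y|^2/4h^2}$. As a function of $z$, it is therefore a linear combination of atoms whose coefficients are bounded in $\ell^1$. We factor out $e^{-h^2G}$ on both sides of $e^{it\sqrt G}\varphi(h\sqrt G)$, which only changes $\varphi$. It then suffices to bound the matrix elements of this operator between two atoms $f$ and $g$.

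The free group satisfies (1.3). So, by Stone's formula, we need only prove that for $\psi\in C_0^\infty(\R\setminus\{0\})$ and $T\in\R$,
$$J(T):=\frac{1}{2\pi}\int e^{-iT\lambda}\psi(h\lambda)\la(R(\lambda)-R_0(\lambda))f,g\ra d\lambda=O\left(h^{s_0+2-n}(|T|+h)^{-m}\right).\eqno{(4.2)}$$
Put $T'=T-|x|-|y|$ and $\varpi=\la x\ra^{-m}\la y\ra^{-m}$. Note that $\varpi\la T'\ra^{-m}\les\la T\ra^{-m}$.

Suppose first that $h$ is bounded away from zero. On the support of $\psi(h\lambda)$, all $\lambda$-derivatives of $e^{-i\lambda|y|}R_0(\lambda)f$ are $O(\la y\ra^{-m})$ in $H^1(B_1)$. Using $R-R_0=-R_0(L-LRL)R_0$ and (4.1), and integrating by parts, we get $J=O(\varpi\la T'\ra^{-m})$.

From now on $h$ is small. Choose $\kappa_0\ge0$ with so small a support that $\widehat\kappa\ne0$ on ${\rm supp}\,\psi$, and write $\psi=\psi_1\widehat\kappa^2$. Let $T_1\in\{10,50\}$. Let $\beta\in C^\infty(\R)$ equal $1$ on $(-\infty,T_1]$ and $0$ on $[T_1+1,+\infty)$. Define
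$$v_y=\beta(t-|y|)Lu_y,\qquad\widetilde u_y=u_y^0-{\cal E}_0v_y,\qquad\rho_y=L\widetilde u_y-v_y.$$
Then $P\widetilde u_y=S_y+\rho_y$. For $t\le|y|+T_1$ we have $\widetilde u_y=u_y$ and $\rho_y=0$.

By (2.12), (2.8) and case (i) of Lemma 3.1, $\|v_y\|_{L^2}\les h^{-C}\la y\ra^{-m}$. For $|z|\le1$ and $t\ge|y|+3$ we have $\sigma_y\ge2/h$. So the same estimates give
$$\|v_y\|_{L^2(\{t\ge|y|+3\})}\les\nu_y:=h^{\frac s2-m}\la y\ra^{-m}.\eqno{(4.3)}$$

Call a function $q$ on $\R\times B_1$ a {\it tail} if it vanishes for $t\le|y|-2$ and
$$\|\partial_t^kq(t)\|_{L^2(B_1)}\le C_kh^{-C}\la y\ra^{-m}\la t-|y|\ra^{-m-k},\qquad k\ge0,$$
with $C$ independent of $k$. Inside the light cone, the fundamental solution of $\Box$ is a constant multiple of $(t^2-|z|^2)^{-m}$, the constant being zero for odd $n$. Consequently $u_y^0$ and its gradient satisfy the bounds of a tail for $t\ge|y|+3$. The same is true, for $t\ge t_1+3$, of ${\cal E}_0({\bf 1}_{t\le t_1}v_y)$ and its gradient. We deduce the following two facts.
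\begin{itemize}
\item[(a)] On $\R\times B_1$, each of $v_y$, $\rho_y$, $u_y^0$, $\widetilde u_y$ is the sum of a tail and a function supported in $-2\le t-|y|\le T_1+5$ whose $L^2$ norm is $O(h^{-C}\la y\ra^{-m})$.
\item[(b)] For $\rho_y$, this norm can be taken to be $O(\nu_y)$.
\end{itemize}
To see (b), split $v_y$ at $t=|y|+3$, and recall that $\rho_y=0$ for $t\le|y|+10$. The early part of $v_y$ and the wave $u_y^0$ then contribute only tails. For the late part we use (4.3) and the free energy inequality.

Taking Fourier transforms in $t$, first for ${\rm Im}\,\lambda>0$ and then in the limit, we get $R\widehat{S_y}=\widehat{\widetilde u_y}-R\widehat{\rho_y}$. The same holds for the index $x$, with $R(\lambda)^*=R(-\lambda)$ in place of $R(\lambda)$. Hence
$$\la(R-R_0)\widehat{S_y},\widehat{S_x}\ra=-\la\widehat{v_y},\widehat{u_x^0}\ra-\la\widehat{\rho_y},\widehat{\widetilde u_x}\ra+\la R\widehat{\rho_y},\widehat{\rho_x}\ra.$$
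The left-hand side equals $e^{-iT\lambda}\widehat\kappa(h\lambda)^2\la(R-R_0)f,g\ra$. Define $k_h$ by $\widehat{k_h}(\lambda)=\psi_1(h\lambda)$. Then
$$J=k_h*H+J_1,\eqno{(4.4)}$$
where
$$H(T)=-\la v_y,u_x^0\ra-\la\rho_y,\widetilde u_x\ra,\qquad J_1=\frac{1}{2\pi}\int\psi_1(h\lambda)\la R(\lambda)\widehat{\rho_y},\widehat{\rho_x}\ra d\lambda.$$

By (b), every $\lambda$-derivative of $e^{-i\lambda|y|}\widehat{\rho_y}$ is $O(\nu_y)$ in $L^2(\{|\lambda|\sim h^{-1}\}\times B_1)$; at these frequencies a tail contributes only $O(h^\infty\la y\ra^{-m})$. We integrate by parts in $\lambda$ and apply (4.1) and the Cauchy--Schwarz inequality. This gives
$$|J_1|\les h\nu_x\nu_y\la T'\ra^{-m}=h^{s+2-n}\varpi\la T'\ra^{-m},$$
which satisfies (4.2).

By (a), and since $m>1$, we can write $H=H'+H''$. Here $H'$ is $O(h^{-C}\varpi)$ and is supported in $-4\le T'\le2T_1+10$, while
$$|\partial_T^kH''|\le C_kh^{-C}\varpi\la T'\ra^{-m},\qquad k\ge0.$$
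All moments of $k_h$ vanish, so $k_h*H''=O(h^\infty\varpi\la T'\ra^{-m})$.

If $T'\ge40$, we choose $T_1=10$. Then $k_h*H'$ obeys the same bound, because $k_h$ decays rapidly on the scale $h$. This proves (4.2) in this case.

If $T'\le40$, we choose $T_1=50$. On $\R\times B_1$ the waves $u_x^0$ and $\widetilde u_x$ vanish for $t\ge T-|x|+2$. Hence, by (2.2), $H=I$ on the half-line $T'\le45$. By Proposition 2.1, the contribution of this half-line to $k_h*H$ satisfies (4.2). The complementary half-line is at distance at least $5$ from $T$, and it contributes $O(h^\infty\varpi\la T'\ra^{-m})$.
\eproof

\section{Optimality of the regularity}

{\it Proof of Theorem 1.3.} Fix $s<q<s'$, and choose disjoint balls $\{|z-z_j|\le10t_j\}\subset B_1$, $j\ge1$. The potential will be a sum of smooth pieces, one in each ball.

Fix $j$; constants may now depend on $j$. Put $t=t_j$, and let $x,y$ be two points symmetric about $z_j$ with $d=t/2$. Let $f,g$ be the translates to $y,x$ of $h^{-n}\phi(z/h)$. Here $0\le\phi\le1$ is smooth and radial, with so small a support that its spatial Fourier transform $\widehat\phi(|\xi|)$ is positive for $|\xi|\in{\rm supp}\,\varphi$. Set
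$${\cal K}=\la\cos(t\sqrt G)\varphi(h\sqrt G)f,g\ra,\qquad\mbox{so that}\qquad|{\cal K}|\les\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}.$$
All the operators considered will satisfy $G\ge0$. Hence, for some Schwartz function $\varphi_1$,
$$\cos(t\sqrt G)\varphi(h\sqrt G)=\int\varphi_1(\sigma)\cos\left((t+h\sigma)\sqrt G\right)d\sigma.\eqno{(5.1)}$$
The range $|h\sigma|\ge t$ contributes $O(h^\infty)$ to ${\cal K}$, uniformly in the potentials. By the finite speed of propagation, the rest depends only on the potentials in the $j$-th ball.

In that ball we take $b=\zeta b_h$, where $\zeta\in\{0,1,\dots,2k\}$ and
$$b_h=h^q\chi(z)\Psi\left((\Phi-t)/h\right)(\nabla r_y-\nabla r_x).$$
The functions $\Psi\in C_0^\infty(\R)$ and $\chi\in C_0^\infty(\R^n)$ are non-negative. We take $\chi$ supported near, and positive at, a point where $r_x=r_y=t/2$. Then $\|b_h\|_{\CC^s}\les h^{q-s}$. Since $\nabla\Phi\cdot(\nabla r_y-\nabla r_x)=0$, we also have ${\rm div}\,b_h=O(h^q)$.

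So the perturbation is $O(h^q)$ as a map $H^1\to L^2$, and it is a polynomial of degree two in $\zeta$. We apply Duhamel's formula $k$ times in the energy space, with $k$ large. This shows that ${\cal K}$ is a polynomial in $\zeta$ of degree at most $2k$, up to an error $O(1)$. Let ${\cal K}_1$ be its linear coefficient. By Lagrange interpolation, some $\zeta\in\{0,\dots,2k\}$ satisfies
$$|{\cal K}|\ge c|{\cal K}_1|-O(1),\qquad c>0.$$

On ${\rm supp}\,\chi$, the mean value property gives $R_0(\lambda)f=\widehat\phi(h|\lambda|)F^y$, where $F^y=F_0(\lambda,z-y)$, and similarly for $g$. Thus, up to $O(h^\infty)$,
$${\cal K}_1=-\frac1\pi\int_\R\cos(t\lambda)\varphi(h|\lambda|)\widehat\phi(h|\lambda|)^2\lambda\int b_h\cdot\left(F^x\nabla F^y-F^y\nabla F^x\right)dzd\lambda.$$
For $\lambda\to+\infty$ we have, with a constant $c'\neq0$,
$$F^x\nabla F^y-F^y\nabla F^x=c'\lambda^{n-2}e^{i\lambda\Phi}(r_xr_y)^{-m}(\nabla r_y-\nabla r_x)+O(\lambda^{n-3}).$$
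For negative $\lambda$ we take complex conjugates. The support of $b_h$ has measure $O(h)$. Therefore
$${\cal K}_1=h^{q-n}\int\chi\,\frac{|\nabla r_y-\nabla r_x|^2}{(r_xr_y)^m}\,(\Psi\Upsilon)\left((\Phi-t)/h\right)dz+O(h^{q+2-n}).$$
Here $\Upsilon$ is a Schwartz function whose Fourier transform is, on a half-line, a non-zero multiple of $|\lambda|^{n-1}\varphi(|\lambda|)\widehat\phi(|\lambda|)^2$. In particular $\Upsilon\not\equiv0$, so we can choose $\Psi\ge0$ with $\int\Psi\Upsilon\ne0$. By the coarea formula, $|{\cal K}_1|\sim h^{q+1-n}$.

Since $s<q<s'$, we can now fix $h=h_j\le2^{-j}$ so small that the $j$-th piece has $\CC^s$ norm at most $2^{-j}$ and
$$h_j^{n-1-s'}t_j^m|{\cal K}|\ge j,$$
whatever the other pieces are. The sum of the pieces belongs to $\CC_0^s$ and satisfies (1.5).

If $s>1$, we repeat the argument with $b=0$ and $V=\zeta h^{q-1}\chi\Psi((\Phi-t)/h)\ge0$. Now $\|V\|_{\CC^{s-1}}\les h^{q-s}$, and the perturbation is $O(h^{q-1})$. The linear term involves $F^xF^y$, which contains one power of $\lambda$ less than before. So again $|{\cal K}_1|\sim h^{q+1-n}$ for a suitable $\Psi$.

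Finally, in both cases $|e^{-tG}f|\le e^{t\Delta}|f|$. Hence, for $\psi\in C_0^\infty((0,+\infty))$, the operators $\psi(h\sqrt G)$ are bounded on $L^\infty$ uniformly in $h$ \cite{DOS}. So (1.4) would imply that the norm in (1.5) is $O(h^{-\frac{n+1}{2}-2\epsilon}t^{-m})$ for small $h$. If $2\epsilon\le s_*-s'$, this is false along the sequence $(h_j,t_j)$.
\eproof

\end{document}
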